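\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bds}{\partial_{Stab}G}

\title{\textbf{A short proof of the Martin--Osajda combination theorem for complexes of hyperbolic groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Osajda proved a combination theorem for groups acting on hyperbolic complexes with finite intervals and the Small Angle Property. We give a short proof of it. Geodesics of the complex are lifted to a Cayley graph by successive nearest-point projections, and a compactness argument shows that the lifts form slim triangles. No topology on a boundary has to be constructed, and no convergence action is needed. The proof uses neither the original hypothesis on fixed-point sets nor the simple connectivity of the complex.
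\end{abstract}

\section{Introduction}

A \emph{combination theorem} deduces that a group is hyperbolic, in the sense of Gromov \cite{Gromov}, from the hyperbolicity of the pieces it is glued from. The prototype is the theorem of Bestvina--Feighn \cite{BF} on groups acting on trees. Martin \cite{Martin} obtained such a result in all dimensions, for acylindrical actions on hyperbolic CAT(0) complexes. Martin and Osajda \cite{MO} then replaced the CAT(0) metric by two combinatorial conditions, finiteness of intervals and the \emph{Small Angle Property} (see Definition~\ref{d:sap}).

The purpose of this article is to give a short and self-contained proof of their theorem.

\begin{thmA}
Let $X$ be a hyperbolic complex that has finite intervals and the Small Angle Property, and let a group $G$ act on $X$ cocompactly and without inversions. Suppose that:
\begin{description}
\item[(L1)] all the cell stabilisers $G_\sigma$ are hyperbolic;
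\item[(L2)] $G_{\sigma'}$ is quasi-convex in $G_\sigma$ whenever $\sigma\subseteq\sigma'$;
\item[(G1)] the vertices $v,w$ for which $G_v\cap G_w$ is infinite are at uniformly bounded distance from each other.
\end{description}
Then $G$ is a hyperbolic group, and every $G_\sigma$ is quasi-convex in $G$.
\end{thmA}

This is \cite[Theorem A]{MO} with two assumptions removed: the standing assumption that $X$ is simply connected, and the condition (G2) that loops in fixed-point sets are contractible.

The proof in \cite{MO}, the only one we know of, follows the dynamical method of Dahmani \cite{Dahmani} and Martin \cite{Martin}. So do the relatively hyperbolic versions of Martin's theorem \cite{PP,Alizadeh}. One builds a space out of $\partial X$ and the boundaries of the stabilisers, and defines a topology on it. One then proves that this topology is second countable, regular, compact and independent of a base point, that $G$ acts as a convergence group, and that all points are conical. Hyperbolicity finally comes from Bowditch's topological characterisation \cite{Bow98}. For several of these steps \cite{MO} refers to the arguments of \cite{Martin}.

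None of these steps occurs here. We work in a Cayley graph of $G$, covered by hyperbolic subgraphs $\Gamma_v$ indexed by the vertices of $X$. A geodesic of $X$ is lifted \emph{greedily}: in each $\Gamma_v$ we walk to the nearest point from which the next edge can be crossed. By the elementary `guessing geodesics' criterion of Masur--Schleimer and Bowditch (Theorem~\ref{t:guess}), it is enough to show that such lifts form uniformly slim triangles. If they do not, there are triangles with one side through the identity and two sides escaping to infinity. Some sequence of points on an escaping side then tends, in a suitable sense, to a point $\xi$ in the boundary of a vertex stabiliser. Tending to $\xi$ is inherited along escaping lifts, so all three corners tend to $\xi$. But greedy lifts whose two ends tend to $\xi$ must escape, which is a contradiction. Besides the criterion, we use only textbook facts on hyperbolic spaces \cite{BH}.

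Several ingredients come from earlier work. The domain of a boundary point, and the fact that it is finite and convex, go back to \cite{Dahmani,Martin}; see \cite[Proposition 3.10]{MO}. We reprove this directly. The idea that a short path around a domain preserves closeness to the boundary point underlies the Refinement Lemmas of \cite{Martin,MO}, and Lemma~\ref{l:point} is a sequential form of it. Combination theorems were proved by means of slim families of paths by Mj--Sardar \cite{MjS} for metric bundles and by M.~Kapovich--Sardar \cite{KS} for trees of spaces; the latter suggest that their method might extend to complexes. Paths assembled from geodesics in vertex spaces are likewise familiar for trees, see e.g.\ \cite{Mitra,IK}. Our contribution is the argument that greedy lifts form slim triangles, in particular Proposition~\ref{p:key}.

In \cite{MO} the theorem is applied to weakly systolic complexes, to $C'(1/6)$ complexes and to small cancellation over graphs of groups. These applications consist in checking its hypotheses, and we do not repeat them. The verifications concerning fixed-point sets can now be left out.

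\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s:prelim} contains the definitions and the standard facts that we use. Theorem~A is proved in Section~\ref{s:proof}: we construct the lifts (Subsection~\ref{s:lifts}), study domains (Subsection~\ref{s:domains}) and the behaviour of lifts near them (Subsection~\ref{s:tend}), and conclude (Subsection~\ref{s:end}). Section~\ref{s:bdry}, which is not needed for Theorem~A, recovers the decomposition of the Gromov boundary of $G$.

\section{Preliminaries on hyperbolic complexes}\label{s:prelim}

\subsection{Complexes and group actions}

\textbf{Complexes.} As in \cite{MO}, a \emph{complex} is a CW-complex whose closed cells are embedded polyhedra and whose $1$--skeleton is a connected simplicial graph. Cells are taken to be closed.

\textbf{Geodesics.} A \emph{geodesic} is a shortest edge path, possibly reduced to a vertex. A subgraph is \emph{convex} if it contains all the geodesics between its vertices. The complex has \emph{finite intervals} if any two vertices are joined by only finitely many geodesics. It is \emph{hyperbolic} if its geodesic triangles are uniformly slim.

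\textbf{Group actions.} Actions are cellular. An action is \emph{cocompact} if it has finitely many orbits of cells. It is \emph{without inversions} if each $G_\sigma$ fixes $\sigma$ pointwise, so that $G_{\sigma'}\leqslant G_\sigma$ for $\sigma\subseteq\sigma'$.

\subsection{The Small Angle Property}

\begin{definition}[exit edge]
Let $K$ be a convex subgraph of $X$. An edge \emph{leaves} $K$ if exactly one of its endpoints is in $K$. A geodesic from a vertex of $K$ to a vertex $w\notin K$ meets $K$ in an initial segment, so it contains exactly one edge leaving $K$. Any edge obtained in this way is an \emph{exit edge for $w$}.
\end{definition}

\begin{definition}[Small Angle Property]\label{d:sap}
A \emph{path of length $r$ around $K$} is a sequence of $r+1$ edges leaving $K$ in which any two consecutive edges lie in a common cell. The complex $X$ has the \emph{Small Angle Property} if there is a function $r$ as follows. Whenever $K$ is a convex subgraph with at most $k$ edges and $w,w'$ are vertices of a geodesic disjoint from $K$, each exit edge for $w$ is joined to each exit edge for $w'$ by a path of length at most $r(k)$ around $K$.
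\end{definition}

In \cite[Definition 2.3]{MO} the same is also required when $w$ or $w'$ is at infinity. We do not need that case.

\subsection{Sequences and slim triangles}

\begin{conv}
To avoid extracting subsequences, we fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Assertions about sequences indexed by $n$ are meant for $\omega$--almost every $n$, and limits are taken along $\omega$. Thus a sequence with values in a finite set is \emph{constant}.

A sequence of sets $A_n$, or of points, \emph{escapes} if no fixed element belongs to almost every $A_n$. In a connected locally finite graph this means that the distance to a base vertex tends to infinity. If the graph is also hyperbolic, then by compactness every escaping sequence of vertices converges to a point of its Gromov boundary.
\end{conv}

The following facts are standard.

\begin{lem}\label{l:std}
Let $Y$ be a connected locally finite graph with $\delta$--slim triangles, and let $a_n$ be vertices converging to $\xi\in\partial Y$.
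\begin{enumerate}
\item[(i)] Vertices $b_n$ converge to $\xi$ if and only if geodesics $[a_n,b_n]$ escape. In particular, they do if $d(a_n,b_n)$ is bounded.
\end{enumerate}
Let moreover $Q\subseteq Y$ be $\kappa$--quasi-convex, with $\xi$ in its closure.
\begin{enumerate}
\item[(ii)] Every geodesic ray to $\xi$ eventually stays within $\kappa+5\delta$ of $Q$.
\item[(iii)] If $b_n$ is a point of $Q$ nearest to $a_n$, then $b_n$ converges to $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Up to a bounded error, the distance from the base vertex to $[a_n,b_n]$ is the Gromov product of $a_n$ and $b_n$.

(ii) A limit of geodesics with endpoints in $Q$ gives one ray to $\xi$ that stays within $\kappa$ of $Q$. Asymptotic rays are eventually $5\delta$--close \cite[III.H.3.3]{BH}.

(iii) Take $q_n\in Q$ converging to $\xi$. By (i), any sequence of vertices on the geodesics $[a_n,q_n]$ converges to $\xi$, so it suffices to bound the distance from $b_n$ to $[a_n,q_n]$. We may assume that $d(a_n,b_n)>\kappa+\delta+1$. The point of $[a_n,b_n]$ at distance $\kappa+\delta+1$ from $b_n$ is at that same distance from $Q$. Hence it is not $\delta$--close to $[b_n,q_n]$, and so it is $\delta$--close to $[a_n,q_n]$.
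\end{proof}

The next criterion is Bowditch's version of a result of Masur--Schleimer \cite{MS}.

\begin{thm}[guessing geodesics, {\cite[Proposition 3.1]{Bow14}}]\label{t:guess}
Let $\Gamma$ be a connected graph and $h\geqslant0$. Suppose that to each pair of vertices $x,y$ is assigned a connected subgraph $L(x,y)$ containing $x$ and $y$, so that:
\begin{enumerate}
\item[(a)] $L(x,y)$ has diameter at most $h$ whenever $d(x,y)\leqslant1$;
\item[(b)] $L(x,y)$ lies in the $h$--neighbourhood of $L(x,z)\cup L(z,y)$, for all $x,y,z$.
\end{enumerate}
Then $\Gamma$ is hyperbolic, and the Hausdorff distance between $L(x,y)$ and any geodesic from $x$ to $y$ is bounded in terms of $h$.
\end{thm}

\section{Lifts of geodesics and the combination theorem}\label{s:proof}

For the rest of the article, $G$ and $X$ are as in Theorem~A.

\subsection{Construction of the lifts}\label{s:lifts}

Fix an arbitrary vertex $o$ of $X$, and a finite subcomplex $F$ containing $o$ and a cell from each orbit. For a cell $\sigma$, put
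$$\Gamma_\sigma=\{g\in G : \sigma\subseteq gF\}.$$
The map $g\mapsto g^{-1}\sigma$ takes finitely many values on $\Gamma_\sigma$, so $\Gamma_\sigma$ is a finite union of cosets $G_\sigma g$. The definition gives:
\begin{description}
\item[(P1)] $\Gamma_\sigma\neq\varnothing$, $g\Gamma_\sigma=\Gamma_{g\sigma}$, $g\in\Gamma_{go}$, and $\Gamma_{\sigma'}\subseteq\Gamma_\sigma$ for $\sigma\subseteq\sigma'$.
\item[(P2)] Each $g\in G$ lies in $\Gamma_\sigma$ for exactly as many cells $\sigma$ as there are in $F$. In particular, $\Gamma_{\sigma_n}$ escapes unless $\sigma_n$ is constant.
\end{description}

The groups $G_\sigma$ are finitely generated, and there are finitely many orbits of cells. We can therefore choose a finite symmetric set $S\subseteq G$ such that every $\Gamma_\sigma$ spans a connected subgraph of $\Gamma=\mathrm{Cay}(G,S)$. We denote this subgraph by $\Gamma_\sigma$ too, and give it its own path metric. The graph $\Gamma$ is connected, because $X$ is connected, the $\Gamma_v$ cover $G$, and $\Gamma_v\cap\Gamma_w\supseteq\Gamma_e\neq\varnothing$ for every edge $e=vw$.

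The group $G_\sigma$ acts freely and with finitely many orbits on the vertices of $\Gamma_\sigma$, so it is quasi-isometric to $\Gamma_\sigma$. Hence (L1), (L2) and cocompactness give:
\begin{description}
\item[(P3)] The graphs $\Gamma_v$ are hyperbolic, and for every edge $e$ at $v$ the inclusion $\Gamma_e\subseteq\Gamma_v$ is a quasi-isometric embedding with quasi-convex image. All the constants are uniform.
\end{description}
We also have:
\begin{description}
\item[(P4)] For $x,y\in\Gamma_v$, the distance in $\Gamma_v$ is bounded in terms of the distance in $\Gamma$.
\end{description}
Indeed, for a given value of $d_\Gamma(x,y)$, translation by $x^{-1}$ takes $(x,y,v)$ to one of finitely many triples.

\begin{definition}[lift, greedy lift]\label{d:lift}
A \emph{marked element} is a pair $(x,v)$, where $v$ is a vertex of $X$ and $x$ is a vertex of $\Gamma_v$. Let $(x,v)$ and $(y,w)$ be marked elements, and let $\gamma=(u_0,\dots,u_m)$ be a geodesic from $v$ to $w$, with edges $f_i=u_{i-1}u_i$. Choose elements
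$$p_0=x,\qquad p_i\in\Gamma_{f_i}\quad(1\leqslant i\leqslant m),\qquad p_{m+1}=y,$$
and join $p_i$ to $p_{i+1}$ by a geodesic of $\Gamma_{u_i}$, called the \emph{piece over $u_i$}. The resulting path is a \emph{lift} of $\gamma$ from $(x,v)$ to $(y,w)$. It is \emph{greedy} if, for $1\leqslant i\leqslant m$, the element $p_i$ is a point of $\Gamma_{f_i}$ nearest to $p_{i-1}$ in the graph $\Gamma_{u_{i-1}}$.
\end{definition}

The reverse of a lift is a lift. Cutting a lift at a vertex $q$ of its piece over $u$ yields two lifts with endpoint $(q,u)$.

For $x,y\in G$, let $L(x,y)$ be the union of all the greedy lifts from $(x,xo)$ to $(y,yo)$ and from $(y,yo)$ to $(x,xo)$. This is a connected subgraph of $\Gamma$ containing $x$ and $y$. It is finite, since $X$ has finite intervals and $\Gamma$ is locally finite. Moreover $L(gx,gy)=gL(x,y)$.

\subsection{Domains}\label{s:domains}

\begin{definition}[direction, domain]
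Consider the geodesic rays of all the graphs $\Gamma_v$, and call two of them equivalent if they are at finite Hausdorff distance in $\Gamma$. A \emph{direction} is an equivalence class, and $\bds$ is the set of directions. By (P4), each $\partial\Gamma_v$ is a subset of $\bds$. The \emph{domain} $D(\xi)$ of a direction $\xi$ is the subgraph of $X$ spanned by the vertices $v$ with $\xi\in\partial\Gamma_v$.
\end{definition}

Let $e=vw$ be an edge. By (P3), $\Gamma_e\cup\partial\Gamma_e$ embeds as a closed subspace in $\Gamma_v\cup\partial\Gamma_v$ and in $\Gamma_w\cup\partial\Gamma_w$. Both embeddings send the end of a ray of $\Gamma_e$ to the class of the rays at finite Hausdorff distance from it. Thus $\partial\Gamma_e\subseteq\partial\Gamma_v\cap\partial\Gamma_w$, and:
\begin{description}
\item[(P5)] If a sequence in $\Gamma_e$ converges to $\xi$ in $\Gamma_v$, then $\xi\in\partial\Gamma_e$ and the sequence converges to $\xi$ in $\Gamma_w$.
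\end{description}

\begin{lem}[transport]\label{l:transport}
Let $v,w$ be vertices of $X$. Suppose that $x_n\in\Gamma_v$ converges in $\Gamma_v$ to $\xi\in\partial\Gamma_v$, that $y_n\in\Gamma_w$, and that $d_\Gamma(x_n,y_n)$ is bounded. Then $y_n$ converges to $\xi$ in $\Gamma_w$, we have $\xi\in\partial\Gamma_f$ for every edge $f$ of every geodesic from $v$ to $w$, and $G_v\cap G_w$ is infinite.
\end{lem}

\begin{proof}
The vertices $x_n^{-1}v$ and $x_n^{-1}w=(x_n^{-1}y_n)\,y_n^{-1}w$ range over finite sets, so they are constant. Hence $x_nx_k^{-1}$ fixes $v$ and $w$ for all $n,k$ in some set belonging to $\omega$. Since $x_n$ escapes, $G_v\cap G_w$ is infinite.

Let $f_1,\dots,f_m$ be the edges of a geodesic from $v$ to $w$. As intervals are finite, each $x_n^{-1}f_i$ is a constant edge $f_i'$. Pick $t_i\in\Gamma_{f_i'}$, so that $x_nt_i\in\Gamma_{f_i}$. Any two consecutive sequences in the list
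$$x_n,\quad x_nt_1,\quad\dots,\quad x_nt_m,\quad y_n$$
lie in a common graph $\Gamma_u$, where they are at bounded distance by (P4). Applying Lemma~\ref{l:std}(i) and (P5) alternately, we carry the convergence to $\xi$ along the list, and find on the way that $\xi\in\partial\Gamma_{f_i}$ for each $i$.
\end{proof}

\begin{prop}\label{p:domain}
Every domain $D(\xi)$ is finite and convex. An edge $e$ lies in $D(\xi)$ if and only if $\xi\in\partial\Gamma_e$.
\end{prop}

\begin{proof}
Given $v,w\in D(\xi)$, apply Lemma~\ref{l:transport} to sequences taken on rays of $\Gamma_v$ and $\Gamma_w$ representing $\xi$. This gives convexity and the assertion on edges. Together with (G1), it also shows that $D(\xi)$ is bounded.

It remains to see that $D(\xi)$ is locally finite. Let $v\in D(\xi)$, and let $\rho$ be a ray of $\Gamma_v$ representing $\xi$. By (P3) and Lemma~\ref{l:std}(ii) there is a constant $C$ such that, for every edge $e$ of $D(\xi)$ at $v$, the ray $\rho$ eventually stays within $C$ of $\Gamma_e$. Given finitely many such edges, a single ball of radius $C$ in $\Gamma$ therefore meets all the corresponding $\Gamma_e$. By (P2), this bounds their number.
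\end{proof}

\begin{rmk}
By the proposition, $\bds$ is the result of gluing the sets $\partial\Gamma_v$ along the sets $\partial\Gamma_e$, as in \cite{MO}. There, condition (G2) serves to show that the gluing is injective on each $\partial\Gamma_v$. Here this follows from (P4).
\end{rmk}

\subsection{Tending to a direction}\label{s:tend}

Let $\xi$ be a direction, and write $D=D(\xi)$. Exit edges will refer to $D$. Since $D$ is finite, every sequence of vertices of $D$ is constant. For a sequence $x_n\in\Gamma_u$ with $u\in D$, we write $x_n\to\xi$ if it converges to $\xi$ in $\Gamma_u$. By Lemma~\ref{l:transport}, applied with $y_n=x_n$, this does not depend on the choice of $u$.

We say that a sequence of edges $e_n$ leaving $D$ \emph{points to $\xi$} if $x_n\to\xi$ for some $x_n\in\Gamma_{e_n}$.

\begin{lem}\label{l:point}
Suppose that $e_n$ points to $\xi$.
\begin{enumerate}
\item[(i)] The sequence $e_n$ is not constant, and $y_n\to\xi$ for every choice of $y_n\in\Gamma_{e_n}$.
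\item[(ii)] If $e_n$ and $e_n'$ are exit edges for two vertices of a geodesic $\gamma_n$ disjoint from $D$, then $e_n'$ points to $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u$ be the endpoint of $e_n$ in $D$, and take $x_n\in\Gamma_{e_n}$ with $x_n\to\xi$. If $e_n$ were a constant edge $e$, we would have $\xi\in\partial\Gamma_e$ and so $e\subseteq D$, whereas $e$ leaves $D$. Thus $\Gamma_{e_n}$ escapes, by (P2). These sets are uniformly quasi-convex in $\Gamma_u$, so the geodesics $[x_n,y_n]$ of $\Gamma_u$ escape as well. Lemma~\ref{l:std}(i) gives $y_n\to\xi$.

(ii) By Proposition~\ref{p:domain} and the Small Angle Property, $e_n$ and $e_n'$ are joined by a path around $D$ of bounded, hence constant, length. By induction we need only treat edges $e_n,e_n'$ that leave $D$ and lie in a common cell $\sigma_n$. Pick $y_n\in\Gamma_{\sigma_n}\subseteq\Gamma_{e_n}\cap\Gamma_{e_n'}$. By (i) we have $y_n\to\xi$, so $e_n'$ points to $\xi$.
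\end{proof}

\begin{definition}[tending to a direction]
A sequence of vertices $w_n\notin D$ \emph{points to $\xi$} if exit edges for $w_n$ do. A sequence of marked elements $(x_n,w_n)$ \emph{tends to $\xi$} if
\begin{itemize}
\item either $w_n\in D$ and $x_n\to\xi$,
\item or $w_n\notin D$ and $w_n$ points to $\xi$.
\end{itemize}
\end{definition}

The choice of exit edges is irrelevant, by Lemma~\ref{l:point}(ii) with $\gamma_n=\{w_n\}$. In particular, by Lemma~\ref{l:point}(i), \emph{a constant sequence of vertices never points to $\xi$}.

\begin{lem}\label{l:exist}
Let $(x_n,w_n)$ be marked elements such that $x_n$ escapes and $d_X(o,w_n)$ is bounded. Then $(x_n,w_n)$ tends to some direction.
\end{lem}

\begin{proof}
If $w_n$ is a constant vertex $w$, take the limit of $x_n$ in $\partial\Gamma_w$. Otherwise choose geodesics from $o$ to $w_n$. They have constant length. Consider the first position at which their vertex, say $u_n'$, is not constant. The preceding vertex is a constant $u$; let $e_n=uu_n'$. By (P2) the sets $\Gamma_{e_n}$ escape, so a sequence chosen in them converges in $\Gamma_u$ to some $\xi\in\partial\Gamma_u$. Now $u\in D(\xi)$, while $u_n'\notin D(\xi)$ because $D(\xi)$ is finite. By convexity $w_n\notin D(\xi)$, and $e_n$ is an exit edge for $w_n$. Thus $w_n$ points to $\xi$.
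\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{p:key}
Let $c_n$ be a lift of a geodesic $\gamma_n$ from $(x_n,v_n)$ to $(y_n,w_n)$, and suppose that $(x_n,v_n)$ tends to $\xi$.
\begin{enumerate}
\item[(i)] If $c_n$ escapes, then $(y_n,w_n)$ tends to $\xi$.
\item[(ii)] If $c_n$ is greedy and $(y_n,w_n)$ tends to $\xi$, then $c_n$ escapes.
\end{enumerate}
\end{prop}

\begin{proof}
By convexity, $\gamma_n\cap D$ is empty or a segment.

We first show that, in the situation of (ii), the union of the pieces over vertices outside $D$ escapes. Otherwise some fixed $g\in G$ lies on the piece over a vertex of $\gamma_n$ outside $D$. This vertex belongs to $gF$, so it is a constant $u$. It is joined to $v_n$ or to $w_n$ by a subsegment of $\gamma_n$ disjoint from $D$. By Lemma~\ref{l:point}(ii) the constant sequence $u$ points to $\xi$, which is impossible.

If $\gamma_n$ is disjoint from $D$, this proves (ii), and (i) follows from Lemma~\ref{l:point}(ii).

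Suppose now that $\gamma_n\cap D=(u_i,\dots,u_j)$. We use the notation of Definition~\ref{d:lift} and suppress the dependence on $n$. Since $D$ is finite, this segment is a constant path. We claim that $p_i\to\xi$. If $i=0$, then $p_i=x_n$ and this is the hypothesis. If $i>0$, then $p_i\in\Gamma_{f_i}$ and $f_i$ is an exit edge for $v_n$, so Lemma~\ref{l:point}(i) applies. At the other end, either $p_{j+1}=y_n$ and $w_n=u_j$, or $f_{j+1}$ is an exit edge for $w_n$. So in the same way
\begin{equation}\label{e:end}
(y_n,w_n)\text{ tends to }\xi\quad\Longleftrightarrow\quad p_{j+1}\to\xi.
\end{equation}

(i) The pieces over $u_i,\dots,u_j$ escape. Applying Lemma~\ref{l:std}(i) to each in turn, we find that $p_{i+1},\dots,p_{j+1}$ converge to $\xi$. We conclude by \eqref{e:end}.

(ii) For $i<k\leqslant j$ the edge $f_k$ lies in $D$, so $\xi\in\partial\Gamma_{f_k}$. As the lift is greedy, Lemma~\ref{l:std}(iii) shows in turn that $p_{i+1},\dots,p_j$ converge to $\xi$. So does $p_{j+1}$, by \eqref{e:end}. By Lemma~\ref{l:std}(i) the pieces over $u_i,\dots,u_j$ escape. The other pieces were treated above.
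\end{proof}

\subsection{Slim triangles and the proof of Theorem A}\label{s:end}

\begin{proof}[Proof of Theorem A]
We apply Theorem~\ref{t:guess} to the subgraphs $L(x,y)$ of $\Gamma$. Condition (a) holds for large $h$, because $L(x,y)=xL(1,x^{-1}y)$ is finite and $S$ is finite.

Suppose that (b) fails for every $h$. After translating, we obtain $x_n,y_n,z_n\in G$ such that
$$1\in L(x_n,y_n)\qquad\text{and}\qquad L(x_n,z_n)\cup L(z_n,y_n)\ \text{ escapes.}$$
Call $(x_n,x_no)$, $(y_n,y_no)$ and $(z_n,z_no)$ the corners. There is a greedy lift $c_n$ through $1$ that joins the first two corners, in one order or the other. The third corner is joined to the first two by lifts $c_n'\subseteq L(x_n,z_n)$ and $c_n''\subseteq L(z_n,y_n)$, and these escape.

The three lifts lie over a geodesic triangle of $X$. The side under $c_n$ meets $F$, since $1\in\Gamma_u$ means that $u\in F$. As $X$ is hyperbolic, one of the other sides, say the one under $c_n'$, has a vertex $w_n$ at bounded distance from $o$. Let $q_n$ be a vertex of the piece of $c_n'$ over $w_n$. By Lemma~\ref{l:exist}, $(q_n,w_n)$ tends to some direction $\xi$.

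Cut $c_n'$ at $q_n$, and apply Proposition~\ref{p:key}(i) to the two halves and then to $c_n''$. We find that all three corners tend to $\xi$. By Proposition~\ref{p:key}(ii), $c_n$ escapes. This contradicts $1\in c_n$. Hence (b) holds for some $h$, and $G$ is hyperbolic.

If $x,y\in G_o$, then $xo=yo=o$ and so $L(x,y)\subseteq\Gamma_o$. The graph $\Gamma_o$ lies in a bounded neighbourhood of $G_o$. By the last assertion of Theorem~\ref{t:guess}, $G_o$ is quasi-convex in $G$. Since $o$ was arbitrary, this holds for every vertex stabiliser. Finally, a finitely generated subgroup of a hyperbolic group is quasi-convex exactly when it is undistorted \cite[III.$\Gamma$.3.6]{BH}. So (L2) extends the conclusion to every $G_\sigma$.
\end{proof}

\section{The Gromov boundary}\label{s:bdry}

The proof in \cite{MO} also exhibits $\partial G$ as $\bds\sqcup\partial X$. This decomposition can be read off from the above, with convergence of sequences in place of the neighbourhood bases of \cite{MO}. By Theorem~A each $\Gamma_v$ is quasi-isometrically embedded in $\Gamma$, so $\bds$ is a subset of $\partial G=\partial\Gamma$.

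\begin{prop}
\begin{enumerate}
\item[(i)] A sequence $x_n\in G$ converges along $\omega$ to $\xi\in\bds$ in $\Gamma\cup\partial G$ if and only if $(x_n,x_no)$ tends to $\xi$.
\item[(ii)] There is an equivariant bijection $\zeta\mapsto\bar\zeta$ from $\partial G\setminus\bds$ to $\partial X$ such that, in the ordinary sense, $x_n$ converges to $\zeta$ if and only if $x_no$ converges to $\bar\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $L(x,y)$ is uniformly close to a geodesic of $\Gamma$ from $x$ to $y$.

(i) Let $y_n$ converge to $\xi$ in some $\Gamma_v$. As $y_n^{-1}v$ is constant, the translates by $y_n$ of one fixed lift join $(y_n,v)$ to $(y_n,y_no)$. They escape, so $(y_n,y_no)$ tends to $\xi$ by Proposition~\ref{p:key}. By the same proposition, $(x_n,x_no)$ tends to $\xi$ if and only if $L(x_n,y_n)$ escapes. Now apply Lemma~\ref{l:std}(i) in $\Gamma$.

(ii) Let $x_n$ converge to $\zeta\in\partial G\setminus\bds$. Suppose that geodesics $[x_{k_n}o,x_{l_n}o]$, with $k_n,l_n\to\infty$, pass at bounded distance from $o$. Their greedy lifts escape, so by Lemma~\ref{l:exist} and Proposition~\ref{p:key}(i) the sequence $(x_{k_n},x_{k_n}o)$ tends to a direction. This contradicts (i). Hence the distance from $o$ to $[x_ko,x_lo]$ goes to infinity with $k$ and $l$, that is, $x_no$ converges to a point of $\partial X$.

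Conversely, let $x_no$ converge to a point of $\partial X$. Then the geodesics $[x_ko,x_lo]$ leave every bounded set as $k,l\to\infty$, and by (P2) so do the subgraphs $L(x_k,x_l)$. Hence $x_n$ converges to some $\zeta\in\partial G$. If $\zeta$ were a direction, we could fix $k$ such that $[x_ko,x_no]$ misses $D(\zeta)$ for all $n\geqslant k$. By (i) and Lemma~\ref{l:point}(ii), the constant sequence $x_ko$ would point to $\zeta$, which is impossible.

Interleaving sequences shows that each of the two limits determines the other. By cocompactness every point of $\partial X$ is the limit of a sequence $x_no$. This gives the bijection, which is equivariant by construction.
\end{proof}

\end{document}
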